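# Recognizing ℓ₁-Graphs in Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(n^2)$-time algorithm that decides whether a graph with $n$ vertices and $m$ edges embeds isometrically into $\ell_1$, and constructs an embedding when one exists. This improves the $O(nm)$ bound of Deza and Shpectorov and is optimal for dense graphs. The same bound holds for isometric subgraphs of Hamming graphs, Johnson graphs and halved cubes, for hypermetric graphs, and for graphs of negative type. We also prove that a graph embeds into $\ell_1$, or into a halved cube, whenever every set of at most 13 of its vertices does.

## 1 Introduction

A connected unweighted graph is an *$\ell_1$-graph* if its vertices can be labeled by real vectors so that the shortest-path distance $d(u,v)$ always equals the $\ell_1$ distance between the labels of $u$ and $v$. The bipartite $\ell_1$-graphs are the partial cubes, the isometric subgraphs of hypercubes. Nonbipartite examples arise in several areas:

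- In network addressing, one asks for strings over an arbitrary alphabet whose Hamming distances are the graph distances. Such labels exist for the *partial Hamming graphs*, the isometric subgraphs of products of cliques [26].
- In matroid theory, the bases of a matroid, joined when they differ by one exchange, form a *partial Johnson graph* [20]. This is an isometric subgraph of the graph on the bitvectors of a fixed weight, with adjacency at Hamming distance two.
- In chemistry, the graphs of certain fullerenes and coordination polyhedra are *partial halved cubes* [12]. These are defined in the same way from the bitvectors of even weight.
- In metric graph theory, all finite weakly median graphs are $\ell_1$-graphs [4].

Two larger classes are defined by the inequalities $\sum_{u,v}b_ub_v\,d(u,v)\le0$. A graph is *hypermetric* if they hold for all integer weights $b$ with sum one. It has *negative type* if they hold for all real weights with sum zero. The six classes form a chain [13]:

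partial Hamming ⊂ partial Johnson ⊂ partial halved cube ⊂ $\ell_1$ ⊂ hypermetric ⊂ negative type.

### 1.1 New Results

We recognize all six classes in time $O(n^2)$, deterministically, on a RAM with $O(\log n)$-bit words. The algorithm has two phases:

- The first phase either computes all pairs shortest paths or discovers that the graph does not have negative type. It builds on the central idea of Eppstein's partial cube algorithm [15]. There, one breadth-first search from a vertex of maximum degree carries a vector describing the distances from all neighbors of that vertex, and the cost of the search is charged to those neighbors.
- The second phase splits the graph into its canonical factors and tests each of them.

Eppstein packs his vectors into machine words. This saves a logarithmic factor, which suffices because a partial cube has $O(n\log n)$ edges. Our graphs can have $\Theta(n^2)$ edges, so we need a much larger saving. We use the classification of root lattices to choose vectors that differ in only $O(1)$ positions between adjacent vertices. An edge can then be processed in constant time, however many sources the search has.

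Quadratic time is optimal in the adjacency matrix model. Suppose that an algorithm accepts $K_n$ while leaving more than $n^2/4+3n$ pairs unread. By Mantel's theorem, the unread pairs include a triangle, and they also include a pair disjoint from it. Deleting these four edges creates an isometric $K_{2,3}$, which violates the negative type inequality with weights $3,3,-2,-2,-2$.

Our second result says that a graph embeds into $\ell_1$, or into a halved cube, if every set of at most 13 vertices does, with distances measured in the whole graph. Deza and Laurent [13, Problem 21.4.1] asked for a structural characterization of partial halved cubes, a problem listed as open in [8, 9]. Our result gives one form of answer, by forbidden metric subspaces of bounded size. The halved cube case follows quickly from work of Shpectorov [23] and Beineke [5], although we have not seen it stated. The $\ell_1$ case needs a further argument.

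### 1.2 Related Work

**Recognition Algorithms.** For arbitrary finite metrics, $\ell_1$-embeddability is NP-complete [3]. Shpectorov [23] showed that it is polynomial for graphs, and Deza and Shpectorov [14] obtained time $O(nm)$ for $\ell_1$-graphs and partial halved cubes. Partial Hamming graphs can be recognized in time $O(nm)$ [18], or in time $O(n^2)$ once all distances are known [2]. Distances can be found in time $O(n^\omega\log n)$ by fast matrix multiplication [22], but no $O(n^2)$ algorithm is known for general graphs. Eppstein [15] reached $O(n^2)$ for partial cubes. We know of no earlier quadratic algorithm for any of our six classes.

**Structure Theory.** Graham and Winkler [16] introduced the canonical factors of a graph. The connection between negative type and root lattices is due to Terwilliger and Deza [25], who used it to classify the hypermetric graphs. Shpectorov [23] classified the $\ell_1$-graphs. We use all three results.

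**Algorithmic Tools.** Chan [7] used simultaneous searches from nearby sources to speed up shortest path computations by a logarithmic factor. Separating high and low degrees is familiar from approximate distance computation [1]. We also use the mismatch-jumping method from string matching [17, 19] and Monien's representative families [21]. Lemma 4 is a signed variant of generalized line graph recognition [24].

### 1.3 Organization

Section 2 collects facts about root lattices. Section 3 defines the vectors carried by our searches, and Section 4 develops operations on them. Section 5 describes one search, and Section 6 combines searches to find all distances. Section 7 completes the recognition algorithm. Section 8 proves the 13-vertex theorem, and Section 9 lists open questions.

## 2 Preliminaries

Throughout, $G=(V,E)$ is finite, simple and connected, with $n\ge2$. For oriented edges $e=uv$ and $f=xy$, let
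$$M(e,f)=d(u,y)+d(v,x)-d(u,x)-d(v,y).$$
This is an integer between $-2$ and $2$, and $M(e,e)=2$.

A *quadratic embedding* is a map $\varphi$ from $V$ to Euclidean space with $\|\varphi(u)-\varphi(v)\|_2^2=2d(u,v)$. By Schoenberg's theorem, one exists exactly when $G$ has negative type [13]. The *root* of an edge $e=uv$ is $\rho_e=\varphi(v)-\varphi(u)$. Expanding squared lengths gives $\rho_e\cdot\rho_f=M(e,f)$.

The roots therefore have squared length two and integer inner products. A lattice generated by such vectors is an orthogonal sum of lattices of types $A_r$, $D_r$, $E_6$, $E_7$ and $E_8$ [10, Chapter 4]. Here $A_r$ consists of the vectors in $\mathbb Z^{r+1}$ with sum zero, and $D_r$ of the vectors in $\mathbb Z^r$ with even sum. We write $\varepsilon_i$ for the unit coordinate vectors and call $\pm\varepsilon_i\pm\varepsilon_j$, with $i\ne j$, a *standard root*. Placing the summands of types $A$ and $D$ on disjoint coordinates gives the following.

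**Lemma 1 (Terwilliger and Deza [25]).** *A graph of negative type has a quadratic embedding into an orthogonal sum $\mathbb Z^N\oplus\Lambda_1\oplus\dots\oplus\Lambda_k$, where each $\Lambda_i$ is $E_6$, $E_7$ or $E_8$. Any chosen vertex may be placed at the origin. The root of each edge is a standard root of $\mathbb Z^N$ or lies in a single $\Lambda_i$.*

For example, a halved cube is quadratically embedded by its bitvectors. A *cocktail party graph*, a complete graph minus a perfect matching, is quadratically embedded by the vectors $\pm\varepsilon_i$.

**Lemma 2.** *In any quadratic embedding, the roots along a shortest path are pairwise orthogonal. Two orthogonal standard roots have equal or disjoint supports. In particular, at most two standard roots along a shortest path use any one coordinate.*

**Proof.** For two edges $k\ge1$ positions apart on the path, $M=(k+1)+(k-1)-k-k=0$. Standard roots whose supports share exactly one coordinate have inner product $\pm1$. At most two pairwise orthogonal roots can have the same two-element support. ∎

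A family of vectors is *connected* if the graph joining its non-orthogonal pairs is connected. The *coordinate graph* of a family of standard roots has the coordinates they use as vertices and their supports as edges. A connected family has a connected coordinate graph.

**Lemma 3.** *Two connected families of standard roots with the same Gram matrix, of rank at least nine, differ only by renaming coordinates and changing their signs.*

**Proof.** In each family, change signs of coordinates so that the roots on a spanning tree of the coordinate graph have the form $\varepsilon_i-\varepsilon_j$. These generate all integer vectors with sum zero on the coordinates used. The whole family therefore generates a copy of $A_r$ or $D_r$ in its standard position.

Equality of Gram matrices gives an isometry between the two lattices that takes one family to the other. The lattices have the same type, because $A_r$ has $r(r+1)$ vectors of squared length two and $D_r$ has $2r(r-1)$. For $r\ge5$, every automorphism of either lattice is induced by a signed permutation of coordinates [10, Chapter 4]. ∎

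## 3 Finding coordinates for a cluster

We first recover roots from their inner products. The *blocks* of a symmetric matrix are the connected components of the graph of its nonzero entries. A block is *small* if its rank is at most eight, and *large* otherwise.

**Lemma 4.** *Let $M$ be a symmetric $k\times k$ matrix with diagonal $2$ and entries in $\{-2,\dots,2\}$. In time $O(k^2)$ we can decide whether $M$ is positive semidefinite, that is, a Gram matrix. If it is, we also obtain:*

- *for each small block, a basis among its vectors and the coefficients of all its vectors in that basis;*
- *for each large block, a family of standard roots having that block as its Gram matrix.*

**Proof.** Treat each block separately. Scan its indices in breadth-first order, starting with $B=\emptyset$. Add an index $t$ to $B$ whenever the principal submatrix $M[B\cup\{t\}]$ is positive definite, and stop if $|B|=9$.

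If the scan ends with $|B|\le8$, compute $\alpha_t=M[B]^{-1}M[B,t]$ for each $t$. Check that $M(s,t)=\alpha_s^{\mathsf T}M[B]\alpha_t$ for all $s,t$. This check succeeds exactly when the block is positive semidefinite, and then $B$ is a basis.

Suppose that $|B|=9$ and the block is positive semidefinite. Its vectors generate an irreducible root lattice of rank at least nine, so they can be represented by standard roots. The family $B$ is connected, because each member after the first is non-orthogonal to an earlier vector, which lies in the span of the earlier members. Find standard roots for $B$ by exhaustive search.

Place the other indices one at a time, in an order in which each new index $t$ has $M(s,t)\ne0$ for some placed index $s$. By Lemma 3, the roots $r_{s'}$ placed so far extend to a representation of the whole block. In such an extension, $r_t=\sigma\varepsilon_i+\tau\varepsilon_j$, where $i$ is in the support of $r_s$ and $\sigma,\tau$ are signs.

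For each of the four choices of $(i,\sigma)$, compute the residuals $M(s',t)-\sigma r_{s'}[i]$ over all placed $s'$. For the correct choice, these equal $\tau r_{s'}[j]$. If all vanish, $j$ may be taken to be a new coordinate. Otherwise, fix a root with nonzero residual; $j$ lies in its support. This leaves at most 16 candidates for $r_t$, each tested against the placed roots in time $O(k)$.

If any search fails, the block is not positive semidefinite. If none fails, we have exhibited it as a Gram matrix. ∎

Fix a vertex $p$, and call $h(x)=d(p,x)$ the *level* of $x$. A *cluster* with center $p$ is the vertex set $C$ of a subtree of $G$, rooted at $p$, in which each vertex $c$ has depth $h(c)\le2$.

Suppose that the distances in $G$ between members of $C$ are known. Orient the edges of the subtree away from $p$, and apply Lemma 4 to their matrix $M$. If it is not positive semidefinite, $G$ does not have negative type. Otherwise, form an index set $K$ containing a *small index* for each basis element of each small block, and a *large index* for each coordinate used by each large block. Then $|K|\le2|C|$.

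Each tree edge $g$ now has a vector $\alpha_g\in\mathbb Q^K$, given by its basis coefficients or its standard root. For $c\in C$, let $a_c$ be the sum of these vectors along the tree path from $p$ to $c$. It has at most 16 nonzero entries, all from a fixed finite set of rationals.

**Lemma 5.** *If $G$ has negative type, there are vectors $z(x)\in\{-2,\dots,2\}^K$ for $x\in V$, with $z(p)=0$, such that:*

*(a) $d(c,x)=h(c)+h(x)-a_c\cdot z(x)$ for all $c\in C$ and $x\in V$.*

*(b) $\|z(x)-z(y)\|_1\le66$ for each edge $xy$.*

*(c) For each edge $xy$, among the integer solutions of the equations (a) for $x$, the vector $z(x)$ is the unique one closest to $z(y)$ in $\ell_1$ distance.*

**Proof.** Take the embedding of Lemma 1 with $\varphi(p)=0$. For a small index $i$, let $b_i$ be the root of the corresponding basis edge. The roots of a large block are connected and have rank at least nine, so they lie in $\mathbb Z^N$. Lemma 3 assigns to the indices $i$ of this block signed unit vectors $b_i$ on distinct coordinates of $\mathbb Z^N$. With these choices, $\rho_g=\sum_i\alpha_g[i]b_i$ for every tree edge $g$.

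Set $z(x)[i]=b_i\cdot\varphi(x)$. Then
$$a_c\cdot z(x)=\varphi(c)\cdot\varphi(x)=h(c)+h(x)-d(c,x),$$
which is (a). Entries at large indices lie in $\{-2,\dots,2\}$ by Lemma 2. An entry at a small index, with $b_i=\rho_{uv}$, equals $d(u,x)-d(v,x)+h(v)-h(u)$ and lies in the same range.

For (b), let $\rho=\varphi(x)-\varphi(y)$. If $\rho$ is non-orthogonal to basis roots from $k$ different small blocks, Bessel's inequality gives $k/2\le2$. Thus the small indices contribute at most $4\cdot8\cdot2=64$.

Different large blocks use disjoint coordinates of $\mathbb Z^N$. Otherwise, by Lemma 2, they would contain roots with the same support. The coordinate graph of the first block is connected and has more than two vertices, so another of its roots would meet this support in exactly one coordinate. That root would not be orthogonal to the second block. Hence the large indices contribute at most $2$.

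For (c), any other solution is $z(x)+u$, where $u\ne0$ is an integer vector orthogonal to every $a_c$, and hence to every $\alpha_g$. So $u$ vanishes at all small indices, and $|u[i]|$ is constant on each large block. It follows that $\|u\|_1\ge9$. Adding $u$ to $z(x)-z(y)$ leaves its small part unchanged and raises the norm of its large part from at most $2$ to at least $7$. ∎

We call $z(x)$ the *signature* of $x$. Two adjacent vertices may have different distances to most members of $C$, yet their signatures are almost equal.

## 4 Computing with signatures

The next three operations take the place of Eppstein's word operations. They do not assume that $G$ has negative type. In each lemma, $\beta$ is an arbitrary fixed constant, and distances between vectors are $\ell_1$ distances.

**Lemma 6.** *Suppose we are given $\zeta_0\in\mathbb Z^K$ and, for each $c\in C$, a condition on $a_c\cdot\zeta$ that can be tested in constant time. In time $O(|C|)$ we can find a closest integer vector $\zeta$ to $\zeta_0$ that satisfies all conditions and lies within distance $\beta$, or report that there is none.*

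**Proof.** Explore a search tree of depth $\beta$, starting at $\zeta_0$. At each node, look for a violated condition $c$. If there is one, branch by adding $\pm1$ to one entry in the support of $a_c$. There are at most 32 branches, so the tree has constant size.

Any solution differs from the current vector somewhere in that support, so some branch moves one step closer to it. Hence a solution found at minimum depth is a closest solution. ∎

**Lemma 7.** *Given $k$ vectors in $\mathbb Z^K$ with entries bounded by a constant, we can preprocess them in time $O(k|C|)$ to answer the following query in constant time: list the nonzero entries of the difference of two of the vectors, or report that there are more than $\beta$.*

**Proof.** Concatenate the vectors into a string over a constant alphabet. Its suffix tree, with a lowest common ancestor structure, can be built in linear time and gives the longest common prefix of two suffixes in constant time [17]. Each such query jumps to the next mismatch, so $\beta+1$ queries suffice. ∎

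**Lemma 8.** *Suppose we are given $k\ge1$ items. Each item $y$ has a number $\lambda_y\in\{-1,0,1\}$ and a vector $\delta_y\in\mathbb Z^K$ with $\|\delta_y\|_1\le\beta$, listed by its nonzero entries. In total time $O(k+|C|)$ we can find, for every $c\in C$, an item minimizing $\lambda_y-a_c\cdot\delta_y$.*

**Proof.** For each subset $I$ of the support of $\delta_y$, put $y$ into the bucket with key $(I,\delta_y|_I,\lambda_y)$. Each item enters $O(1)$ buckets.

For a subfamily $F$ of a bucket with first key component $I$, define $R(F,q)$ as follows. It is empty if $F$ is empty. Otherwise choose $y\in F$, let $R(F,0)=\{y\}$, and for $q>0$ let
$$R(F,q)=\{y\}\cup\bigcup_{i\in\operatorname{supp}(\delta_y)\setminus I}R\bigl(\{y'\in F:\delta_{y'}[i]=0\},\,q-1\bigr).$$
Let $S$ be a set of at most $q$ indices, disjoint from $I$. If the vector of some member of $F$ vanishes on $S$, then so does the vector of some member of $R(F,q)$. Indeed, either $y$ works, or $\delta_y[i]\ne0$ for some $i\in S$ and we apply induction to branch $i$ and the set $S\setminus\{i\}$.

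For each bucket $F$, compute its *representatives* $R(F,16)$. There are $O(1)$ of them, found in time $O(|F|)$.

Let $S_c$ be the support of $a_c$. Only $O(1)$ possible keys have $I\subseteq S_c$. Evaluate the representatives of all those buckets and return the best. To see that this is correct, let $y^*$ be optimal and take $I=S_c\cap\operatorname{supp}(\delta_{y^*})$. The corresponding bucket of $y^*$ has a representative whose vector vanishes on $S_c\setminus I$. That representative has the same objective value as $y^*$.

Keys are strings of constant length over an alphabet of size $O(|C|)$. One radix sort therefore forms the buckets and matches them to all requested keys in time $O(k+|C|)$. ∎

## 5 Searching from several sources

Call a vertex $v$ *finished* if, for every $x\ne v$, we have stored $d(v,x)$ and the first edge of a shortest path from $v$ to $x$. Distances are symmetric, so later searches never need to scan the neighbors of a finished vertex. This observation replaces the edge contractions of [15]. In this section, every unfinished vertex has degree at most $\Delta$, where $\Delta\ge1$.

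**Lemma 9.** *For any vertex $p$, in time $O(n\Delta)$ we can compute all levels $h(x)=d(p,x)$ and, for each $x\ne p$, a neighbor $\pi(x)$ on the preceding level.*

**Proof.** These data are already stored for finished $x$. Sort the finished vertices by level, and build the subgraph of the at most $n\Delta$ edges that have an unfinished endpoint. Level $t+1$ consists of its known finished vertices and the unreached unfinished vertices that have a neighbor on level $t$ in this subgraph. ∎

**Lemma 10.** *Given a cluster $C$ and the distances between its members, in time $O(n(\Delta+|C|))$ we can either finish every vertex of $C$ or correctly report that $G$ does not have negative type.*

**Proof.** Compute $h$ and $\pi$ for the center $p$. Compute the vectors $a_c$ in time $O(|C|^2)$, rejecting if the matrix is not positive semidefinite. Let $D_t(x)$ be the array with entries $D_t(x)[c]=\min(d(c,x),t)$ for $c\in C$. For $x\ne c$,
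$$D_{t+1}(x)[c]=1+\min_{xy\in E}D_t(y)[c].\tag{1}$$
Since $|d(c,x)-h(x)|\le2$, the array $D_t(x)$ is constantly $t$ when $t\le h(x)-2$, and contains the true distances when $t\ge h(x)+2$.

We run rounds $t=0,1,\dots,\max h+2$. Round $t$ computes $D_{t+1}(x)$ for each unfinished $x$ with $|h(x)-t|\le2$. Consequently, at the start of round $t$, any array $D_t(x)$ is available in time $O(|C|)$. It is constant, or is obtained from the distances stored for a finished $x$, or is the last array computed for $x$.

Set $z(p)=0$. In round $t$, let $s=\max(t-3,0)$ and perform these steps:

1. If $s\ge1$, consider each $x$ on level $s$. Its true distances to $C$ are known. Apply Lemma 6 to the equations of Lemma 5(a), starting from $z(\pi(x))$ with $\beta=66$, and call the result $z(x)$.
2. For each $y$ with $|h(y)-t|\le3$, follow at most six pointers $\pi$ to its ancestor $w$ on level $s$. Apply Lemma 6, starting from $z(w)$ with $\beta=396$, to find a provisional signature $\zeta(y)$ satisfying
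$$\min\bigl(h(c)+h(y)-a_c\cdot\zeta(y),\,t\bigr)=D_t(y)[c]\quad\text{for all }c\in C.\tag{2}$$
3. Preprocess these provisional signatures by Lemma 7.
4. For each unfinished $x$ with $|h(x)-t|\le2$, form an item for each neighbor $y$, with $\lambda_y=h(y)-h(x)$ and $\delta_y=\zeta(y)-\zeta(x)$. Use Lemma 8 to find a minimizing neighbor $y_c$ for each $c$. Set $D_{t+1}(x)[c]$ to $0$ if $x=c$, and to $1+D_t(y_c)[c]$ otherwise.

We reject if a search in step 1 or 2 fails, if some computed $z(x)$ has an entry outside $\{-2,\dots,2\}$, or if some $\delta_y$ has norm greater than $1650$.

A graph of negative type is never rejected. By Lemma 5 and induction on the level, step 1 computes the true signatures. In step 2, $z(y)$ is a solution within distance $6\cdot66=396$ of $z(w)$. So the search succeeds, and its result is within distance $792$ of $z(y)$. Thus $\|\delta_y\|_1\le792+66+792=1650$.

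For any graph that is not rejected, the computed distances are correct. The quantity $h(c)+h(y)-a_c\cdot\zeta(y)$ differs from $\lambda_y-a_c\cdot\delta_y$ by an amount independent of $y$. By (2), $y_c$ therefore minimizes $D_t(y)[c]$, and step 4 evaluates (1) exactly.

In round $t=h(x)+2$, for $x\ne c$, the minimum in (1) is $d(c,x)-1<t$. So $y_c$ is a neighbor of $x$ closer to $c$. For finished $x$, such a neighbor is already stored. We thus have a shortest path tree rooted at each $c$. One traversal of it gives the first edges needed to finish $c$.

Each vertex takes part in at most seven rounds. Its cost per round is $O(|C|)$, plus $O(\Delta)$ if it is unfinished. ∎

## 6 Finding all distances

A search from a center of degree $\Delta$ costs $O(n\Delta)$, so we want the degrees of the centers to sum to $O(n)$. For high degrees, it is enough that the centers are nonadjacent.

**Lemma 11.** *Let $G$ have negative type, and let $P$ be an independent set whose vertices have degree at least $6\sqrt n$. Then the sum $S$ of their degrees is at most $5n$.*

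**Proof.** Use the embedding of Lemma 1. Suppose that distinct $p,p'\in P$ have a common neighbor, so $v=\varphi(p)-\varphi(p')$ has squared length four. Each common neighbor $y$ gives a different expression $v=\rho-\rho'$, where $\rho=\varphi(p)-\varphi(y)$ and $\rho'=\varphi(p')-\varphi(y)$. There are four cases:

- If $v$ has nonzero parts in two summands, there are at most two expressions.
- If $v$ lies in some $\Lambda_i$, so do $\rho$ and $\rho'$. Since $\rho\cdot v=2$, the vectors $\rho-v/2$ are unit vectors orthogonal to $v$, with integer inner products. They lie in a space of dimension at most seven, so there are at most 14.
- If $v\in\mathbb Z^N$ has four nonzero entries, there are at most six expressions.
- If $v=\pm2\varepsilon_i$, call the pair *exceptional*. Then $\rho$ is a standard root, and $\rho'$ is obtained from it by changing one sign. For fixed $y$ and $p$, this allows at most two choices of $p'$.

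Let $t_y$ be the number of neighbors of $y$ in $P$. Counting ordered non-exceptional pairs together with a common neighbor gives $\sum_yt_y(t_y-3)\le14|P|^2$. Also $\sum_yt_y=S\ge6\sqrt n\,|P|$. By the Cauchy–Schwarz inequality,
$$\frac{S^2}{n}\le\sum_yt_y^2\le3S+\frac{14S^2}{36n},$$
so $S\le108n/22<5n$. ∎

For low degrees, we will finish everything within distance two of each center, which makes the neighborhoods of the centers disjoint. At these degrees we can afford to compute the distances inside a cluster directly.

**Lemma 12.** *If all unfinished vertices have degree at most $\Delta$, the distances between members of a cluster of size $O(\Delta)$ can be computed in time $O(n\Delta+\Delta^3)$.*

**Proof.** Only pairs of unfinished members need attention. For each unfinished member $c$, enumerate the walks of length at most two from $c$ whose middle vertex, if there is one, is unfinished. Let $\nu(y)$ be the length of the shortest such walk to $y$, or infinity if there is none. This takes time $O(n+\Delta^2)$.

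For another unfinished member $c'$, the distance $d(c,c')$ is the minimum of:

- the number $4$;
- $1+\nu(y')$, over the neighbors $y'$ of $c'$;
- $1+d(y,c')$, over the finished neighbors $y$ of $c$.

Each term is an upper bound, and every shortest path of length at most three is accounted for. The minimum takes time $O(\Delta)$ per pair. ∎

Our shortest path algorithm first builds the adjacency matrix. While unfinished vertices remain, it chooses an unfinished vertex $p$ of maximum degree $\Delta$ and proceeds as follows:

- If $\Delta\ge6\sqrt n$, add $\Delta$ to a running total, and reject if the total exceeds $5n$. Otherwise apply Lemma 10 to the cluster consisting of $p$ and its neighbors. Distances in this cluster can be read from the adjacency matrix.
- If $\Delta<6\sqrt n$, use Lemma 9 to find the set $U$ of unfinished vertices within distance two of $p$. Split $U$ into $\lceil|U|/\Delta\rceil$ groups of size at most $\Delta$. Each group, together with $p$ and the parents of its members, is a cluster of size at most $2\Delta+1$. Apply Lemmas 12 and 10 to each cluster.

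**Lemma 13.** *In time $O(n^2)$, this algorithm either computes all distances in $G$ or correctly reports that $G$ does not have negative type.*

**Proof.** The centers chosen in the first case form an independent set. So every rejection is justified by Lemma 10 or Lemma 11. Each iteration of the first kind takes time $O(n\Delta)$, and the running total limits their combined cost to $O(n^2)$.

In the second case, $\Delta^3\le36n\Delta$. Each group therefore takes time $O(n\Delta)$, and the iteration takes time $O(n(\Delta+|U|))$. The sets $U$ are disjoint. The centers are at pairwise distance at least three, so their neighborhoods are disjoint too. Hence $\sum(\Delta+|U|)\le2n$. ∎

## 7 Testing the factors

Partition the edges into the classes of the transitive closure of the relation $M(e,f)\ne0$. Each class $E'$ defines a *factor* of $G$. Its vertices are the components of $G-E'$, and two components are adjacent if an edge joins them. Graham and Winkler [16] proved that the natural map from $G$ to the Cartesian product of its factors is isometric.

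Fix a breadth-first spanning tree $T$ with root $o$ and edges oriented away from $o$. Let $M_T$ be the matrix $M$ on its edges. If $M_T$ is the Gram matrix of vectors $r_g$, let $\varphi(v)$ be their sum along the tree path from $o$ to $v$. For a block $J$ of $M_T$, let $\varphi_J(v)$ be the part of this sum contributed by $J$.

**Lemma 14.** *$G$ has negative type if and only if $M_T$ is positive semidefinite. In that case, $\varphi$ is a quadratic embedding and the factors $F_J$ correspond to the blocks $J$. Each $\varphi_J$ gives a quadratic embedding of $F_J$, and the edges of $F_J$ form a single class. Given the distances in $G$, we can compute all factors, their distance matrices and the maps onto them in time $O(n^2)$.*

**Proof.** If $G$ has negative type, $M_T$ is a Gram matrix. Conversely, given the vectors $r_g$, a telescoping sum shows that
$$\varphi(u)\cdot\varphi(v)=d(o,u)+d(o,v)-d(u,v).$$
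So $\varphi$ is a quadratic embedding.

The root of any edge is the sum of its projections onto the blocks, each of even squared length. It therefore lies in the span of one block $J$, and is non-orthogonal to some tree root in $J$. Thus the edge classes $E_J$ correspond to the blocks.

By Lemma 2, a shortest path from $u$ to $v$ contains exactly $d_J(u,v)=\frac12\|\varphi_J(u)-\varphi_J(v)\|_2^2$ edges of $E_J$. Hence $u$ and $v$ have the same image in $F_J$ exactly when $\varphi_J(u)=\varphi_J(v)$, and their distance in $F_J$ is at most $d_J(u,v)$. Both quantities sum over $J$ to $d(u,v)$, so they are equal. The roots of $F_J$ are those of $E_J$, so its edges form one class.

To compute $F_J$, traverse $T$ and record for each vertex the last edge of $J$ on its tree path. This edge, or its absence, determines $\varphi_J$. For $f,g\in J$, let $Q(f,g)$ be the inner product of the corresponding points, and let $f^-,g^-$ be the preceding edges of $J$ on their tree paths. Then
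$$Q(f,g)=M(f,g)+Q(f^-,g)+Q(f,g^-)-Q(f^-,g^-),$$
where terms involving an absent edge are zero. This gives all distances between the points, and we merge those at distance zero. The time is $O(n+|J|^2)$ per block. ∎

The next lemma collects the known classifications in the form that we need. The Gosset graph is a fixed graph with 56 vertices.

**Lemma 15.** *A graph of negative type is:*

*(a) a partial Hamming graph if and only if every factor is complete;*

*(b) a partial Johnson graph, or a partial halved cube, if and only if every factor is one;*

*(c) an $\ell_1$-graph if and only if every factor is a partial halved cube or an induced subgraph of a cocktail party graph;*

*(d) hypermetric if and only if every factor is as in (c) or is an isometric subgraph of the Gosset graph.*

**Proof.** Part (a) is due to Winkler [26] (see also [18]). Part (c) is Shpectorov's theorem [23] (see also [8, Section 1.4]).

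For (b), embeddings of the factors can be concatenated. Conversely, suppose that $G$ is embedded by bitvectors. Start from the label of $o$, and follow the tree path to $v$, applying only the changes made by edges of $J$. No bit changes twice along this shortest path. The results are therefore bitvectors of the required weight or parity, and by Lemma 14 they embed $F_J$.

For (d), Terwilliger and Deza [25] showed that the hypermetric graphs are exactly the isometric subgraphs of products of halved cubes, cocktail party graphs and Gosset graphs. This proves sufficiency.

For necessity, any integer weighting of $F_J$ with sum one is obtained from a unit weight at the image of $o$ by moving integer amounts along images of edges of $J$. The same moves in $G$ give a weighting whose image in every other factor is concentrated at one point. So $F_J$ is hypermetric if $G$ is, and it embeds in a product as above. Edges in different directions of a product have $M=0$. Since $F_J$ has only one edge class, it lies in a single factor of that product. ∎

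**Theorem 1.** *In deterministic time $O(n^2)$, we can decide whether an $n$-vertex graph is a partial Hamming graph, a partial Johnson graph, a partial halved cube, an $\ell_1$-graph, hypermetric, or of negative type. For graphs in any of these classes we also obtain all distances. For the first four classes we obtain an embedding with $O(n)$ coordinates.*

**Proof.** Apply Lemma 13, then apply Lemma 4 to $M_T$. If either rejects, $G$ belongs to none of the classes. Otherwise $G$ has negative type, and we compute its factors by Lemma 14. It remains to test the conditions of Lemma 15 in time $O(|J|^2)$ for each factor $F_J$, which has at most $|J|+1$ vertices.

If $J$ is small, $F_J$ has diameter at most eight by Lemma 2. It has degree at most $5^8$, since a root is determined by its inner products with a basis. So it has bounded size, and exhaustive search decides every condition.

Now let $J$ be large. Completeness is tested directly. The factor is an induced subgraph of a cocktail party graph exactly when each vertex has at most one non-neighbor. The Gosset test concerns only graphs with at most 56 vertices.

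For the other two tests, use the standard roots from Lemma 4 to write down $\varphi_J$. By Lemma 3, it is the only quadratic embedding of $F_J$ by integer vectors, apart from translation, unused coordinates and signed permutation. Hence $F_J$ is a partial halved cube exactly when each coordinate takes only two values, which are necessarily consecutive. It is a partial Johnson graph exactly when, in addition, signs of coordinates can be changed so that every tree root has sum zero. We test this by propagating signs through the coordinate graph.

Finally, concatenate the labels from the factors. For an $\ell_1$ embedding, scale the halved cube labels by $1/2$. For a cocktail party factor with $k$ vertices, take a Sylvester Hadamard matrix of order $N$, with $k\le N<2k$. Label the vertices by its rows and their negatives, scaled by $1/N$, giving opposite labels exactly to the nonadjacent pairs. The total number of coordinates is $O(\sum_J|J|)=O(n)$. ∎

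## 8 Bounding the obstructions

We use two standard facts. First, a finite metric space embeds into $\ell_1$ exactly when it has a *cut representation* [13]. This consists of functions $\chi_v:\Omega\to\{0,1\}$ on a finite set with positive weights, such that $\|\chi_u-\chi_v\|_1=2d(u,v)$ in the weighted norm. It is also a quadratic embedding for the weighted inner product.

Second, let $H$ be a graph with adjacency matrix $A$. It is a line graph exactly when $2I+A$ is a Gram matrix of bitvectors. It is a *generalized line graph* exactly when $2I+A$ is a Gram matrix of standard roots [6]. Each of these two classes is characterized by forbidden induced subgraphs with at most six vertices [5, 11].

**Lemma 16.** *If every set of at most 13 vertices of $G$ embeds into $\ell_1$, then $M_T$ is a Gram matrix of standard roots. If every such set embeds into a halved cube, then $G$ is a partial halved cube.*

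**Proof.** Take at most six edges of $T$. Their endpoints, together with $o$, have a cut representation, which we may complement so that $\chi_o=0$. For each chosen edge $g=uv$, the vertex $u$ lies on a shortest path from $o$ to $v$. So $\chi_g=\chi_v-\chi_u$ is the indicator of a set of weight two, and $M(f,g)$ is the weight of the intersection of two such sets.

It follows that $M_T$ has entries in $\{0,1,2\}$, and that $M(f,g)=2$ forces rows $f$ and $g$ to be equal. After duplicate rows and columns are removed, the matrix is $2I+A$ for a graph $\Sigma$. This is a version of Shpectorov's atom graph [23].

Let $H$ be an induced subgraph of $\Sigma$ with at most six vertices. The corresponding functions $\chi_g$, together with the zero function, are a cut representation of $H$ with a universal vertex added. By Lemma 15(c), this graph embeds into a product of halved cubes and cocktail party graphs. It therefore has a quadratic embedding by integer vectors. Placing the universal vertex at the origin shows that $H$ is a generalized line graph. Hence $\Sigma$ is one too, which proves the first claim.

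Under the second hypothesis, the $\chi_g$ may be taken to be bitvectors with two ones. Then every such $H$ is a line graph, and so is $\Sigma$. Thus $M_T$ is a Gram matrix of bitvectors. Along a tree path from $o$ these are orthogonal, so their supports are disjoint. The map $\varphi$ of Lemma 14 is then an embedding into a halved cube. ∎

**Lemma 17.** *Suppose that $M_T$ is a Gram matrix of standard roots, and that every set of at most 11 vertices embeds into $\ell_1$. Then every factor is a partial halved cube or an induced subgraph of a cocktail party graph.*

**Proof.** Give different blocks disjoint coordinates, and write $w_i$ for coordinate $i$ of $\varphi(w)$. Fix a block $J$, and let $\Gamma$ be the coordinate graph of the roots of $E_J$. If each coordinate in $\Gamma$ takes only two values, $F_J$ is a partial halved cube.

Otherwise, there are a coordinate $a$ in $\Gamma$ and vertices $x,y$ with $y_a=x_a+2$. Choose $x$ and $y$ as close as possible. By Lemma 2, a shortest path between them begins and ends with edges $xx'$ and $y'y$ whose roots are $\varepsilon_a+\varepsilon_j$ and $\varepsilon_a-\varepsilon_j$, in some order. Put $c=\varphi_J(x)+\varepsilon_a$. Let $I_k$ be the set of coordinates within distance $k$ of $a$ in $\Gamma$. We claim that
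$$(w_i-c_i)^2+(w_l-c_l)^2\le1\quad\text{for all }w\in V,\ i\in I_1,\ l\in I_2\setminus\{i\}.\tag{3}$$

Choose at most three edges of $G$ whose supports form paths in $\Gamma$ from $a$ to $i$ and from $a$ to $l$. Let $Y$ consist of their endpoints and $x,x',y',y,w$. Then $|Y|\le11$, so $Y$ has a cut representation $\chi$. Since $\varphi$ and $\chi$ are both quadratic embeddings of $Y$, the assignment $\varphi(u)-\varphi(v)\mapsto\chi_u-\chi_v$ extends to a linear isometry $L$. Its domain contains $\varepsilon_a$, and hence the unit vectors of all coordinates on the chosen paths.

The vertices $x,x',y',y$ lie in order on a shortest path, so at each point of $\Omega$ their functions change value at most once. Thus $\chi_{x'}-\chi_x$ and $\chi_y-\chi_{y'}$ have disjoint supports, whose union $W$ has weight four. Their average $L\varepsilon_a$ equals $\frac12-\chi_x$ on $W$, and vanishes elsewhere.

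Suppose that $L\varepsilon_k$ has values $\pm\frac12$ on $W$, and that $\{k,k'\}$ is the support of a chosen edge. The image of that edge's root is integer-valued, so $|L\varepsilon_{k'}|\ge\frac12$ on $W$. But $L\varepsilon_{k'}$ has length one and $W$ has weight four. So it too has values $\pm\frac12$ on $W$ and vanishes elsewhere.

Therefore $L\varepsilon_i$ and $L\varepsilon_l$ are orthonormal and supported on $W$. The function $L(\varphi(w)-\varphi(x)-\varepsilon_a)$ equals $\chi_w-\frac12$ on $W$, so its restriction to $W$ has length one. Its inner products with $L\varepsilon_i$ and $L\varepsilon_l$ are $w_i-c_i$ and $w_l-c_l$. Bessel's inequality now gives (3).

Next, every vertex $w$ differs from $c$ in some coordinate of $I_1$. This is clear if $w_a\ne c_a$. Otherwise $w_a=x_a+1$, so exactly one edge on a shortest path from $x$ to $w$ uses $a$. Let its support be $\{a,i\}$. By Lemma 2, no other edge of the path uses $i$, and so $w_i=c_i\pm1$.

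By (3), each vertex therefore differs from $c$ by $\pm1$ in exactly one coordinate of $I_1$, and agrees with $c$ on the rest of $I_2$. A coordinate in $I_2\setminus I_1$ would thus be constant, although some edge uses it. So there is no such coordinate, and $I_1$ is all of the connected graph $\Gamma$. Every point $\varphi_J(w)$ has the form $c\pm\varepsilon_i$, and $F_J$ is an induced subgraph of a cocktail party graph. ∎

**Theorem 2.** *A finite connected graph is an $\ell_1$-graph if and only if every set of at most 13 vertices, with the distances inherited from the graph, embeds isometrically into $\ell_1$. It is a partial halved cube if and only if every such set embeds isometrically into a halved cube.*

**Proof.** Necessity is immediate. For halved cubes, sufficiency is Lemma 16. For $\ell_1$, Lemmas 16 and 14 show that $G$ has negative type, and Lemmas 17 and 15(c) complete the proof. ∎

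## 9 Conclusions

Quadratic-time recognition extends from partial cubes to $\ell_1$-graphs and to all graphs of negative type. These graphs may be dense, and for them the bound is optimal. We have not implemented the algorithm. The constants in Lemmas 6 and 8 are very large, and a practical version would need more direct ways of updating signatures.

We do not know whether 13 is the best constant in Theorem 2, and a description of partial halved cubes purely in terms of convex sets remains to be found. It is also natural to ask whether quadratic time is possible for the still larger class of graphs whose distance matrix has exactly one positive eigenvalue. For those graphs the lattice generated by the edges need not be positive definite, so Lemma 1 no longer applies.
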